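\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{x^{*}}
\newcommand{\ooea}{$(1+1)$-EA\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Hillclimbing on Monotone Functions]{Hillclimbing on Monotone Functions: A short drift argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(1+1)$-Evolutionary Algorithm is a basic hillclimber on $\{0,1\}^n$: it mutates every bit with probability $c/n$ and keeps the result unless it is worse. Lengler, Martinsson and Steger proved by entropy compression that, for all $c$ up to a constant slightly larger than one, it optimizes every strictly monotone function in $O(n\log^2 n)$ steps and visits $O(n)$ search points, both in expectation.

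We give a short and elementary proof of their theorem. We add to the number of zero-bits a small multiple of the logarithm of a weighted count of walks in the hypercube, and we check that the resulting potential decreases in expectation in every step. The argument also improves the runtime bound to $O(n\log n)$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

One of the simplest ways to maximize a function $f:\{0,1\}^n\to\mathbb{R}$ is to try small random changes and to keep those that do no harm. The \emph{$(1+1)$-Evolutionary Algorithm}, or \ooea, does exactly this. From its current search point $X_t$ it produces an \emph{offspring} $Y$, in which the bits of $X_t$ are flipped independently, each with probability $c/n$. If $f(Y)\ge f(X_t)$, the offspring is accepted and $X_{t+1}:=Y$. Otherwise it is rejected and $X_{t+1}:=X_t$. The number $c$ is called the \emph{mutation parameter}, and a step with $X_{t+1}\ne X_t$ is called an \emph{update}.

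We call $f$ \emph{monotone} if changing a zero-bit into a one-bit always increases $f$ strictly. The maximum is then attained only at the all-ones string $\opt$, and the \emph{runtime} is the first $t$ with $X_t=\opt$.

How hard monotone functions can be depends on $c$. For constant $c<1$, Doerr, Jansen, Sudholt, Winzen and Zarges~\cite{DJSWZ} showed that the expected runtime is always $O(n\log n)$. They also found that it can be exponential for large $c$, and Lengler and Steger~\cite{LS} showed that $c\ge 2.2$ is large enough. For the standard choice $c=1$, a pessimistic model due to Jansen gives the bound $O(n^{3/2})$, see~\cite{Jansen,CDF}. This bound is attained if $f$ is allowed to change from step to step~\cite{KLLS}, so any better bound has to use that $f$ is fixed.

Lengler, Martinsson and Steger~\cite{LMS} found a way to do so. Adapting Moser's entropy compression method~\cite{Moser}, they proved that there is an $\eps>0$ such that, for $0<c\le 1+\eps$ and from any starting point, the expected runtime is $O(n\log^2 n/c)$ and the expected number of visited search points is $O(n)$. We know of no other proof of this result and of no better bound, even for $c=1$; see~\cite{KLLS,HLR} for recent accounts. In this paper we give a much shorter proof, which also saves a factor of $\log n$.

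\begin{theorem}\label{thm:main}
There are constants $\eps,C>0$ such that the following holds for all $n\ge2$, all monotone $f:\{0,1\}^n\to\mathbb{R}$, all $0<c\le 1+\eps$ and every initial search point. The \ooea with mutation parameter $c$ has expected runtime at most $\frac{C}{c}\, n\log n$, and the expected number of search points that it visits is at most $Cn$.
\end{theorem}

For constant $c$ the order $n\log n$ cannot be improved, even for linear functions~\cite{Witt}. We have chosen all constants for convenience, and our $\eps$ is extremely small.

Let us describe the idea of the proof. Its starting point is taken from~\cite{LMS}. Call a zero-bit \emph{bad} if, once flipped, it would be among the most valuable one-bits of the string, and \emph{good} otherwise. When $c$ is close to one and a fair share of the zero-bits is good, the number of zero-bits decreases in expectation. Bad zero-bits may be plentiful in a given string. However, as observed in~\cite{LMS}, they are rare when we look backwards in time: every string can be \emph{entered} by only few bad flips.

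In~\cite{LMS} this observation is used to compress a whole run of the algorithm. We use it to build a function $h$ that decreases in expectation whenever most zero-bits are bad. It is the logarithm of a weighted count of the walks that lead backwards from $\opt$ to the current search point. A linear combination of $h$ and the number of zero-bits then has negative drift in every state other than $\opt$. We therefore only have to look at a single step of the algorithm. We need no entropy estimates, no encoding, no conditioning on acceptance and no division of the run into phases.

The proof is self-contained, but several of its ingredients have a history. Droste, Jansen and Wegener~\cite{DrJW} analysed linear functions with a potential that gives extra weight to the valuable positions, and $h$ plays the role of this extra weight. Potentials that depend on $f$ were used by Doerr and Goldberg~\cite{DG}, and our last step is the usual multiplicative drift argument~\cite{DoJW,DG}. Our count of walks is the Green function of a killed random walk, and inequality~\eqref{eq:G} below is the familiar superharmonicity of such functions. For algorithms related to the Lov\'asz local lemma, Achlioptas, Iliopoulos and Sinclair~\cite{AIS} have replaced entropy compression by estimates for weighted transition matrices, which is similar in spirit.

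\section{Preliminaries: properties of single steps}

We fix a monotone function $f$ and the constants
\[
M:=\exp(96e^{12}),\qquad \eps:=\frac{1}{128M^2}.
\]
Let $0<c\le1+\eps$, and put $p:=c/n$ and $m:=\lfloor n/M\rfloor$. Since $c\le 2$ and $e^{-2}>1/8$, we have
\begin{equation}\label{eq:large}
(1-p)^n\ge\frac18\qquad\text{and}\qquad \binom m2\ge\frac{n^2}{4M^2}
\end{equation}
as soon as $n$ exceeds an absolute constant, which we assume from now on.\footnote{For bounded $n\ge2$ the theorem is trivial. There are only $2^n$ search points, and since $p\le 3/4$, every step from a point other than $\opt$ increases $f$ strictly with probability at least $4^{-n}p$. So the expected runtime is at most $8^n/p=O(1/c)$.}

We write $x^i$ for the $i$-th bit of a string $x$, $z(x)$ for its number of zero-bits, and $e_i$ for the $i$-th unit vector. For one step of the algorithm from a fixed state $x$, let $Y$ be the offspring, $X'$ the next search point, and $A$ the set of zero-bits of $x$ that are flipped in $Y$. By monotonicity, $X'=x$ if $A=\emptyset$, and $X'=Y$ if only zero-bits are flipped. The \emph{drift} of a function $\varphi:\{0,1\}^n\to\mathbb{R}$ at $x$ is
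\[
\Delta\varphi(x):=\Exp[\varphi(X')]-\varphi(x).
\]

\subsection{Good and bad bits}
Given a string $w$, sort its one-bits $j$ by increasing value of $f(w-e_j)$, breaking ties by index. We call the first $m$ of them \emph{heavy in $w$} (all of them, if there are fewer than $m$). These are the bits whose loss costs most. A zero-bit $i$ of $x$ is \emph{bad} if it is heavy in $x+e_i$, and \emph{good} otherwise. Let $b(x)$ be the number of bad zero-bits of $x$.

If $i$ is good, then $x+e_i$ has exactly $m$ heavy bits, and they are all one-bits of $x$. They come before $i$ in the order, so any two distinct ones $j,k$ satisfy
\begin{equation}\label{eq:reject}
f(x+e_i-e_j-e_k)<f(x+e_i-e_j)\le f(x).
\end{equation}

\subsection{Change in the number of zeros}
The standard estimate for the drift of $z$ is $(c-1)p\,z(x)$. The rejections guaranteed by~\eqref{eq:reject} improve it a little for each good bit.

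\begin{proposition}\label{prop:zeros}
For every $x$ we have $\Delta z(x)\le \eps p\,\bigl(4b(x)-3z(x)\bigr)$.
\end{proposition}

\begin{proof}
Write $z=z(x)$ and $b=b(x)$, and let $N$ be the total number of flipped bits. Let $\mathcal R$ be the event that exactly three bits are flipped, namely a good zero-bit $i$ and two heavy bits of $x+e_i$. We claim that
\begin{equation}\label{eq:pointz}
z(X')-z\le |A|\,(N-2)-\ind_{\mathcal R}.
\end{equation}
If $A=\emptyset$, both sides are $0$. On $\mathcal R$ the offspring is rejected by~\eqref{eq:reject}, and again both sides are $0$. If $|A|=N=1$, both sides are $-1$. In all other cases $|A|\ge1$ and $N\ge2$, and the left side is either $0$ or $N-2|A|$, hence at most $N-2\le|A|(N-2)$.

Each zero-bit lies in $A$ with probability $p$, and given that it does, $N$ has expectation $1+(n-1)p\le 1+c$. Thus $\Exp[|A|(N-2)]\le (c-1)pz$. Moreover, by~\eqref{eq:large},
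\[
\Pr[\mathcal R]=(z-b)\binom m2p^3(1-p)^{n-3}\ge 4\eps c^2p\,(z-b).
\]
Hence $\Delta z(x)\le p\bigl((c-1)z-4\eps c^2(z-b)\bigr)$. As $\eps\le 1/16$, the expression in parentheses is non-decreasing in $c$ on $[0,2]$. Its value at $c=1+\eps$ is at most $\eps z-4\eps(z-b)=\eps(4b-3z)$.
\end{proof}

\section{A potential for the Markov chain}

In this section we construct a function that takes over when most zero-bits are bad. For a zero-bit $i$ of $x$, let $s(x,i):=M$ if $i$ is bad and $s(x,i):=1$ if $i$ is good. Since every string $w$ has at most $m$ heavy bits,
\begin{equation}\label{eq:few}
\sum_{i:\,w^i=1}s(w-e_i,i)\le n+mM\le 2n .
\end{equation}
This is all that we need to know about bad bits from here on. To motivate the next statement, note that if the bad zero-bits were simply the zero-bits in a fixed set of $m$ positions, then $G(x)=M^{b(x)}$ would satisfy it.

\begin{proposition}\label{prop:G}
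There is a function $G$ on $\{0,1\}^n$ such that, for every $x$, we have $M^{-z(x)}\le G(x)\le M^{z(x)}$ and
\begin{equation}\label{eq:G}
\sum_{i:\,x^i=0}\frac{s(x,i)}{z(x)}\,G(x+e_i)+\sum_{j:\,x^j=1}\frac1n\,G(x-e_j)\le 6\,G(x).
\end{equation}
\end{proposition}

\begin{proof}
We put weights on the directed edges of the hypercube. For every string $x$ and every zero-bit $i$ of $x$,
\[
x+e_i\to x\ \text{ has weight }\ \frac{s(x,i)}{6n},\qquad
x\to x+e_i\ \text{ has weight }\ \frac1{6z(x)}.
\]
By~\eqref{eq:few}, the edges leaving any given string have total weight at most $\frac13+\frac16=\frac12$. The weight of a walk is the product of the weights of its steps. Let $g(x)$ be the total weight of all walks from $\opt$ to $x$, of any length $t\ge0$. The walk of length zero shows that $g(\opt)\ge1$.

We first bound $g(x)$ from above. Write $z=z(x)$. A walk from $\opt$ to $x$ must, for each of the $z$ zero-bits of $x$, contain a step that turns this bit into a zero. For walks of length $t$ there are $z!\binom tz$ ways to prescribe the time of one such step for each zero-bit. At a prescribed time the walk has at most one edge to choose from, of weight at most $M/(6n)$. At any other time its choices have total weight at most $1/2$. By the binomial series,
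\begin{equation}\label{eq:g}
g(x)\le\sum_{t\ge z}z!\binom tz\Bigl(\frac M{6n}\Bigr)^z2^{-(t-z)}
= z!\,\Bigl(\frac M{6n}\Bigr)^z\,2^{z+1}.
\end{equation}
In particular $g$ is finite, and we may define
\[
G(x):=\frac{n^{z(x)}}{z(x)!}\cdot\frac{g(x)}{g(\opt)}.
\]
Then $G(\opt)=1$, and~\eqref{eq:g} gives $G(x)\le2(M/3)^z\le M^z$ for $z\ge1$.

Next, we sort the walks of positive length by their last step and obtain
\[
g(x)\ge\sum_{i:\,x^i=0}\frac{s(x,i)}{6n}\,g(x+e_i)+\sum_{j:\,x^j=1}\frac{1}{6(z+1)}\,g(x-e_j).
\]
Multiplying by $6n^z/(z!\,g(\opt))$ turns this into~\eqref{eq:G}. Finally, for $z\ge1$ inequality~\eqref{eq:G} shows that $G(x)\ge G(x+e_i)/6$ for some zero-bit $i$. By induction on $z$ we get $G(x)\ge6^{-z}\ge M^{-z}$.
\end{proof}

Now let $h:=\log_M G$, so that $|h(x)|\le z(x)$ for all $x$.

\begin{proposition}\label{prop:h}
For every $x$ we have $\Delta h(x)\le \frac p{16}\bigl(z(x)-2b(x)\bigr)$.
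\end{proposition}

\begin{proof}
Let $\mathcal B$ be the event that exactly one bit is flipped and that it is a bad zero-bit. By~\eqref{eq:large} we have $\Pr[\mathcal B]\ge p\,b(x)/8$. We claim that
\begin{equation}\label{eq:pointh}
\ln\frac{G(X')}{G(x)}\le\sum_{i\in A}s(x,i)\frac{G(Y)}{G(x)}-\ind_{\mathcal B}\ln M .
\end{equation}
If $X'=x$, then $\mathcal B$ does not occur and the claim is clear. Otherwise $X'=Y$ and $A\neq\emptyset$. The claim then follows from $\ln u\le u$, applied to $u=MG(Y)/G(x)$ if $\mathcal B$ occurs and to $u=G(Y)/G(x)$ if it does not.

It remains to bound the expectation of the sum in~\eqref{eq:pointh}. All coefficients on the left of~\eqref{eq:G} are at least $1/n$, so the values of $G$ at the neighbours of any string $w$ add up to at most $6nG(w)$. By iteration, its values at the endpoints of all walks of length $k$ from $w$ add up to at most $(6n)^kG(w)$. A string $y$ at Hamming distance $d(w,y)=k$ is the endpoint of $k!$ of these walks. Therefore
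\[
\sum_y p^{d(w,y)}G(y)\le\sum_{k\ge0}\frac{(6np)^k}{k!}\,G(w)\le e^{12}G(w).
\]
If $x^i=0$ and $y^i=1$, then $\Pr[Y=y]\le p\cdot p^{d(x+e_i,y)}$. Taking $w=x+e_i$, we conclude that $\Exp[\ind_{\{i\in A\}}G(Y)]\le e^{12}p\,G(x+e_i)$. Using~\eqref{eq:G} once more,
\[
\Exp\Bigl[\sum_{i\in A}s(x,i)\frac{G(Y)}{G(x)}\Bigr]
\le e^{12}p\sum_{i:\,x^i=0}s(x,i)\frac{G(x+e_i)}{G(x)}
\le 6e^{12}p\,z(x).
\]
We take expectations in~\eqref{eq:pointh} and divide by $\ln M=96e^{12}$. This gives $\Delta h(x)\le p\,z(x)/16-p\,b(x)/8$.
\end{proof}

\section{Proof of the theorem}

We combine the two drift estimates so that the number of bad bits cancels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi:=z+32\eps h$. Since $|h|\le z$ and $32\eps\le1/2$, we have $z/2\le\Phi\le2z$. By Propositions~\ref{prop:zeros} and~\ref{prop:h}, in every state
\begin{equation}\label{eq:drift}
\Delta\Phi\le\eps p\,(4b-3z)+2\eps p\,(z-2b)=-\eps p\,z\le-\frac{\eps p}2\,\Phi .
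\end{equation}

Fix any initial search point $X_0$, and let $T$ be the runtime. By~\eqref{eq:drift} and induction, $\Exp[\Phi(X_t)]\le 2n\,e^{-\eps pt/2}$. As $\Phi(\opt)=0$ and $\Phi\ge1/2$ elsewhere, Markov's inequality gives $\Pr[T>t]\le4n\,e^{-\eps pt/2}$. Hence
\[
\Exp[T]\le\sum_{t\ge0}\min\bigl\{1,\,4n\,e^{-\eps pt/2}\bigr\}\le1+\frac{2n}{\eps c}\bigl(1+\ln(4n)\bigr).
\]

An update requires that some zero-bit is flipped, which in state $x$ has probability at most $p\,z(x)$. By~\eqref{eq:drift}, the expected number of updates is thus at most
\[
\sum_{t\ge0}p\,\Exp[z(X_t)]\le\frac1\eps\sum_{t\ge0}\bigl(\Exp[\Phi(X_t)]-\Exp[\Phi(X_{t+1})]\bigr)\le\frac{\Phi(X_0)}\eps\le\frac{2n}\eps .
\]
The number of visited search points exceeds the number of updates by at most one, so both bounds hold with a suitable absolute constant $C$.
\end{proof}

\end{document}
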